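\documentclass[12pt]{scrartcl}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{setspace}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\bbE}{\mathbb{E}}
\DeclareMathOperator{\var}{Var}

\title{Cross-Validation Equilibrium:\\ Short Proofs of Existence and Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
\citet{SW} prove that every finite game has a Cross-Validation Equilibrium (CVE), and that limits of CVE under vanishing training noise are analogy-based expectations equilibria. We give short, self-contained proofs of both results, under the original assumptions. Existence follows from Brouwer's theorem, applied to a map that takes probability away from incompatible responses and spreads it evenly. Convergence follows from the Pythagorean theorem, which also yields a rate: in any CVE, regret relative to the analogy-based benchmark is at most a constant times the standard deviation of the noise.
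\end{abstract}

\section{Introduction}

A player who relies on machine learning (ML) makes two choices in sequence. An algorithm picks a predictive model for her on the basis of noisy data, and she then picks an action on the basis of the model's prediction. When the data come from other players who do the same, models and actions must be determined jointly. \citet{SW}, henceforth SW, formalize this idea as \textit{Cross-Validation Equilibrium (CVE)}.

Their main general result is that a CVE exists in every finite game. Its companion states that, as training noise disappears, limits of CVE are Analogy-Based Expectations Equilibria (ABEE) in the sense of \citet{Jehiel}. This paper asks how little is needed to prove the two results.

For existence, SW apply Kakutani's theorem to a correspondence with one component for models and another for strategies. We treat a model and a strategy as a single \textit{response}, and measure by one number how far a response is from meeting the equilibrium requirements. We remove probability from each response according to this number, and share the proceeds equally among all responses. Some response meets the requirements and loses nothing. At a fixed point it cannot gain anything either, so there is nothing to share. The fixed point is therefore a CVE.

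For convergence, SW study the limiting behavior of the randomly selected models. We replace this analysis with an inequality that holds sample by sample: the selected model's prediction is at least as close to the ABEE belief as the finest model's prediction. Brouwer's theorem is the only non-elementary fact that we use.

Section \ref{sec: model} recalls the model. Section \ref{sec: results} states the results and compares our arguments with the original ones, and Section \ref{sec: lit} discusses earlier work. The Appendix gives both proofs in full.

\section{The Model}
\label{sec: model}

The model is that of SW, written in vector notation. There is a finite set of players and a finite set of states $\Theta$. Player $i$ has finite sets of types $T_i$ and actions $A_i$. States and types are drawn from a prior $\mu$, under which each type has positive probability. A strategy $\sigma_i$ assigns a distribution over $A_i$ to each type. Player $i$'s payoff is $u_i(a_i,t_i,x)$, where $x=f_i(\theta,a_{-i})\in\mathbb{R}$ is her payoff-relevant outcome and $u_i$ is affine in $x$. Under the profile $\sigma$, type $t_i$'s expected outcome is
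\[
\bar x_i^\sigma(t_i)=\sum_{\theta,t_{-i},a_{-i}}\mu(\theta,t_{-i}\mid t_i)\,f_i(\theta,a_{-i})\prod_{j\neq i}\sigma_j(a_j\mid t_j).
\]
The vector $\bar x_i^\sigma\in\mathbb{R}^{T_i}$ is a polynomial in $\sigma_{-i}$.

Player $i$'s ML agent observes the \textit{training sample} $\bar x_i^\sigma+\ve$. The coordinates of $\ve\in\mathbb{R}^{T_i}$ are independent draws from a distribution $\upsilon$ that has finite support and is symmetric around zero. We write $\upsilon(\ve)$ for the probability of the vector $\ve$, and consider only the finitely many vectors with $\upsilon(\ve)>0$. A game with all these finiteness properties is called \textit{finite}.

The agent's models form a non-empty family $\mathcal P_i$ of partitions of $T_i$. For $z\in\mathbb{R}^{T_i}$ and a partition $\Pi$ in which $\pi(t)$ is the cell of type $t$, let
\[
\|z\|^2=\sum_{t\in T_i}\mu(t)z(t)^2,
\qquad
(Q_\Pi z)(t)=\sum_{t'\in\pi(t)}\mu(t'\mid\pi(t))\,z(t').
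\]
Thus, $Q_\Pi$ averages within cells. Given $i$, $\sigma$ and $\ve$, the model $\Pi$ produces the prediction
\[
b_\Pi=Q_\Pi(\bar x_i^\sigma+\ve).
\]
It is tested against a \textit{validation sample} $\bar x_i^\sigma+\eta$, where the coordinates of $\eta$ are i.i.d.\ with mean zero and variance $V$.\footnote{Finiteness of $V$ and positivity of type probabilities are implicit in SW, whose formulas involve $V$ and condition on types.} Its expected squared error is
\[
\bbE_\eta\|b_\Pi-\bar x_i^\sigma-\eta\|^2=\|b_\Pi-\bar x_i^\sigma\|^2+V,
\]
so $V$ plays no role in ranking models. Type $t$ evaluates actions against the $\mu$-weighted distribution of the training observations in $\pi(t)$. Because $u_i$ is affine in $x$, her expected payoff from $a$ is $u_i(a,t,b_\Pi(t))$. Denote the \textit{regret} from action $a$ at the prediction $x$ by
\[
\rho_i(a,t,x)=\max_{a'\in A_i}u_i(a',t,x)-u_i(a,t,x).
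\]
It is non-negative and continuous in $x$, and it vanishes exactly when $a$ is a best-reply.

A \textit{response} for player $i$ is a pair $c=(\Pi,g)$, where $\Pi\in\mathcal P_i$ and $g:T_i\to A_i$. Let $C_i$ be the finite set of responses. The next two definitions are Definitions 1 and 2 in SW.

\begin{definition}
\label{def: compatible}
The response $(\Pi,g)$ is compatible with $\sigma_{-i}$ and $\ve$ if $\Pi$ minimizes $\|b_\Pi-\bar x_i^\sigma\|^2$ over $\mathcal P_i$, and $\rho_i(g(t),t,b_\Pi(t))=0$ for all $t\in T_i$.
\end{definition}

\begin{definition}
\label{def: CVE}
The profile $\sigma$ is a CVE if there are mixtures $\beta_{i\ve}\in\Delta(C_i)$, one for each $i$ and $\ve$, such that $\beta_{i\ve}$ is supported on responses compatible with $\sigma_{-i}$ and $\ve$, and
\begin{equation}
\sigma_i(a\mid t)=\sum_{\ve}\upsilon(\ve)\sum_{(\Pi,g):\,g(t)=a}\beta_{i\ve}(\Pi,g)
\qquad\text{for all } i,\ t\in T_i,\ a\in A_i.
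\label{eq: strategy}
\end{equation}
\end{definition}

\paragraph{An illustrative example}
Two firms, each with a single type, decide whether to enter a market ($a_i=1$) or stay out ($a_i=0$). Let $f_i=a_j$ and $u_i=a_i(\frac13-x)$. The noise is uniform on $\{-d,d\}$, where $0<d\le\frac16$. Suppose that each firm enters with probability $q=\frac13+d$. When $\ve=d$, a firm's prediction exceeds $\frac13$ and it stays out. When $\ve=-d$, its prediction equals $\frac13$ and both actions are compatible. Letting it enter with probability $2q\le 1$ in this case reproduces $q$. Hence, this profile is a CVE.

\section{General Results}
\label{sec: results}

We begin with existence, which is Proposition 1 in SW.

\begin{proposition}
\label{prop: existence}
Every finite game has a CVE.
\end{proposition}

The proof in SW builds a correspondence for partitions and an auxiliary correspondence for actions, and combines them into a third one for strategies. It verifies upper hemi-continuity by following the atoms of the sample distributions along subsequences. The resulting fixed point is then converted into mixtures over responses.

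Our proof has none of these steps. Its unknowns are the mixtures $\beta_{i\ve}$ of Definition \ref{def: CVE}, and they are found as a fixed point of the explicit continuous map \eqref{eq: map}. A player's two choices serve different objectives, but this causes no difficulty. We add the shortfalls from the two objectives, and use only the fact that some response has no shortfall at all.

An appeal to a fixed-point theorem is to be expected, because Proposition \ref{prop: existence} contains Nash's theorem for games with two actions per player. To see this, give each player one type, remove the noise, let $f_i$ be the gain from playing $1$ rather than $0$, and set $u_i=a_ix$.
\bigskip

We turn to vanishing noise. Suppose that each $\mathcal P_i$ contains a \textit{finest partition}, that is, one that refines all its members. Let $Q_i$ be the averaging operator of this partition.

\begin{definition}[\citealp{Jehiel}]
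\label{def: ABEE}
The profile $\sigma$ is an ABEE with respect to the finest partitions if, for all $i$, $t$ and $a$ with $\sigma_i(a\mid t)>0$, the action $a$ maximizes $u_i(\cdot,t,(Q_i\bar x_i^\sigma)(t))$.
\end{definition}

Equivalently, $R_i(\sigma)=0$ for every $i$, where
\[
R_i(\sigma)=\sum_{t\in T_i}\mu(t)\sum_{a\in A_i}\sigma_i(a\mid t)\,\rho_i\big(a,t,(Q_i\bar x_i^\sigma)(t)\big)
\]
is player $i$'s expected regret at the ABEE belief. The function $R_i$ is continuous and does not depend on $\upsilon$. Let $K$ be the largest absolute slope of the affine functions $u_i(a',t,\cdot)-u_i(a,t,\cdot)$, over all $i,t,a,a'$.

\begin{proposition}
\label{prop: convergence}
Consider a finite game in which every $\mathcal P_i$ contains a finest partition. Every CVE $\sigma$ satisfies
\begin{equation}
R_i(\sigma)\le K\sqrt{\var(\upsilon)}\qquad\text{for all } i.
\label{eq: rate}
\end{equation}
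In particular, if $\sigma^k$ is a CVE under the noise distribution $\upsilon^k$, $\var(\upsilon^k)\to0$ and $\sigma^k\to\sigma^*$, then $\sigma^*$ is an ABEE with respect to the finest partitions.
\end{proposition}

The last sentence is Proposition 2 in SW. They derive it from two lemmas, which establish that beliefs converge in probability, followed by an argument by contradiction. We do not need to know which partitions are selected in the limit. For every sample, minimizing out-of-sample error is the same as minimizing the distance to the ABEE belief, and the finest partition already comes within $\|\ve\|$ of that belief.

The bound \eqref{eq: rate} does not appear in SW, and its order cannot be improved. In the entry game of Section \ref{sec: model}, $K=1$ and $\sqrt{\var(\upsilon)}=d$, while the CVE described there has $R_i=qd>d/3$.

\section{Related Literature}
\label{sec: lit}

The equilibrium concept and the existence and convergence statements are due to SW, and theirs are the only earlier proofs of these statements that we know. Partitions as predictive models go back to \citet{Jehiel}. \citet{JW} let players choose partitions that minimize prediction error on noiseless data, and show that mixing over partitions is sometimes required. \citet{Spiegler} studies partition choice with an explicit cost of complexity. In a market setting, \citet{EPZ} obtain an equilibrium distribution over ML models by applying Kakutani's theorem to a perturbed problem and passing to a limit.

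Replacing a best-reply correspondence with a continuous adjustment map is the idea of \citet{Nash}. Later proofs of equilibrium existence along these lines include \citet{Geanakoplos}, \citet{BC} and \citet{FH}. Our map is a variant in this family, and we make no claim of priority for it as a fixed-point device. Its rule of responding to regret with a uniform redraw resembles the regret-testing procedure of \citet{FY}.

The decomposition behind Proposition \ref{prop: convergence} is standard in least-squares prediction; see \citet[Chapter 7]{HTF} for the related bias-variance analysis. SW use a variance decomposition to compare partitions in the noiseless limit. The simplification comes from applying it directly to the noisy prediction.

\appendix

\section{Proofs}

We use Brouwer's theorem in the following form: a continuous map from a non-empty, compact, convex subset of a Euclidean space into itself has a fixed point.

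\subsection{Proof of Proposition \ref{prop: existence}}

Given $i$, $\ve$ and $\sigma$, define the \textit{shortfall} of the response $c=(\Pi,g)$ by
\[
r_{i\ve}(c,\sigma)=\Big(\|b_\Pi-\bar x_i^\sigma\|^2-\min_{\Pi'\in\mathcal P_i}\|b_{\Pi'}-\bar x_i^\sigma\|^2\Big)+\sum_{t\in T_i}\rho_i\big(g(t),t,b_\Pi(t)\big).
\]
All terms are non-negative and continuous in $\sigma$, and $r_{i\ve}(c,\sigma)=0$ exactly when $c$ is compatible with $\sigma_{-i}$ and $\ve$. Some response has zero shortfall: take a minimizing partition, and then a best-reply for each type.

Let $B=\prod_{i,\ve}\Delta(C_i)$, a finite product of simplices. For $\beta\in B$, let $\sigma(\beta)$ be the profile given by \eqref{eq: strategy}, and define
\begin{equation}
\begin{aligned}
m_{i\ve}(c)&=\min\big\{\beta_{i\ve}(c),\ r_{i\ve}(c,\sigma(\beta))\big\},\\
F(\beta)_{i\ve}(c)&=\beta_{i\ve}(c)-m_{i\ve}(c)+\frac{1}{|C_i|}\sum_{c'\in C_i}m_{i\ve}(c').
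\end{aligned}
\label{eq: map}
\end{equation}
Since $0\le m_{i\ve}\le\beta_{i\ve}$ and total mass is preserved, $F$ maps $B$ into $B$. It is continuous, so it has a fixed point $\beta$.

At this point, \eqref{eq: map} says that $m_{i\ve}(c)$ is the same for all $c\in C_i$. It is zero for a response with zero shortfall, hence it is zero for all $c$. Thus, $\beta_{i\ve}(c)>0$ implies $r_{i\ve}(c,\sigma(\beta))=0$, and $\sigma(\beta)$ is a CVE. \qed

\subsection{Proof of Proposition \ref{prop: convergence}}

Fix a CVE $\sigma$, a player $i$ and a noise vector $\ve$. Write $x=\bar x_i^\sigma$ and $z=Q_ix$. For every $\Pi\in\mathcal P_i$, the vector $b_\Pi-z$ is constant on each cell of the finest partition, while $z-x$ averages to zero on each such cell. Therefore,
\[
\|b_\Pi-x\|^2=\|b_\Pi-z\|^2+\|z-x\|^2 .
\]
It follows that the partition in a compatible response $(\Pi,g)$ minimizes $\|b_\Pi-z\|$. The finest partition is feasible and predicts $z+Q_i\ve$. By Jensen's inequality,
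\[
\|b_\Pi-z\|\le\|Q_i\ve\|\le\|\ve\|.
\]
The function $\rho_i(g(t),t,\cdot)$ is a maximum of $K$-Lipschitz functions, hence $K$-Lipschitz, and it vanishes at $b_\Pi(t)$. So
\[
\sum_{t}\mu(t)\,\rho_i\big(g(t),t,z(t)\big)\le K\sum_t\mu(t)\,|b_\Pi(t)-z(t)|\le K\|b_\Pi-z\|\le K\|\ve\|.
\]
Average this inequality with the equilibrium weights $\upsilon(\ve)\beta_{i\ve}(\Pi,g)$. By \eqref{eq: strategy}, the left-hand side becomes $R_i(\sigma)$, so that
\[
R_i(\sigma)\le K\,\bbE\|\ve\|\le K\sqrt{\bbE\|\ve\|^2}=K\sqrt{\var(\upsilon)}.
\]
This is \eqref{eq: rate}. Finally, continuity of $R_i$ gives $R_i(\sigma^*)=\lim_kR_i(\sigma^k)=0$ for every $i$, so $\sigma^*$ is an ABEE with respect to the finest partitions. \qed

\end{document}
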